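\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The Noether bound for relatively free algebras]
{A short proof of the Noether bound\\ for relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{16R10; 13A50; 16W22.}

\keywords{relatively free algebras, invariants of finite groups, Noether bound, Bergman-Isaacs theorem.}

\begin{abstract}
Let $G$ be a finite group and $\mathfrak R$ a weakly noetherian variety of unitary associative algebras in characteristic 0.
Domokos and Drensky bounded the degrees of the generators of the algebra of invariants $F(\mathfrak R,V)^G$ independently of the $G$-module $V$.
We give a short proof of their theorem, based on a version of the pigeonhole principle for inner product spaces.
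The only result used without proof is the Nagata-Higman theorem.
The bound obtained never exceeds the original one, and for fixed $\mathfrak R$ it is at most a constant multiple of $|G|$.
\end{abstract}

\maketitle

\section{Introduction}

All algebras in this note are associative algebras over a field $K$ of characteristic 0, and varieties consist of unitary algebras.
The letter $G$ stands for a finite group and $V$ for a finite dimensional $G$-module.
Given a variety $\mathfrak R$, let $F(\mathfrak R,V)$ be its relatively free algebra on a basis of $V$.
It is graded, with $V$ in degree 1, and $G$ acts on it by graded automorphisms.
For the variety of commutative algebras it is the symmetric algebra $K[V]$.
Put
\[
\beta(G,\mathfrak R)={\sup}_V\min\{m\mid F(\mathfrak R,V)^G\text{ is generated in degrees }\leq m\}.
\]
In the commutative case this is the {\it Noether number} $\beta(G)$, and Emmy Noether \cite{N} showed that $\beta(G)\leq |G|$.

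A variety is {\it weakly noetherian} if ascending chains of two-sided ideals stabilize in each of its finitely generated algebras.
According to Kharchenko \cite{Kh}, this happens exactly when all the algebras $F(\mathfrak R,V)^G$ are finitely generated.
Domokos and Drensky proved that then even $\beta(G,\mathfrak R)$ is finite. Their estimate involves three quantities:
\begin{itemize}
\item $\nu(n)$ is the least $m$ such that $x^n=0$ implies $x_1\cdots x_m=0$, as identities of nonunitary algebras;
\item $n(\mathfrak R)$ is the least $n\geq 1$ for which $\mathfrak R$ satisfies a multihomogeneous identity
\begin{equation}\label{eq:identity}
yx^nz=x\,h_1(x,y,z)+h_2(x,y,z)\,x;
\end{equation}
\item $\ell(\mathfrak R,d)$ is the least $\ell\geq 1$ such that the $\ell$-th power of the commutator ideal is zero in the relatively free algebra of rank $d$ in $\mathfrak R$.
\end{itemize}
(For weakly noetherian $\mathfrak R$ the last number is finite by a theorem of Latyshev \cite{La}.
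We shall not need this, and the reader may allow the value $\infty$.)

\begin{theorem}[Domokos and Drensky {\cite[Theorem 3.3]{DD1}}]\label{thm:DD}
If the variety $\mathfrak R$ is weakly noetherian and properly contains the variety of commutative algebras, then every finite group $G$ satisfies
\[
\beta(G,\mathfrak R)\leq(\nu(n(\mathfrak R))-1)\cdot\nu\bigl(2\beta(G)\ell(\mathfrak R,|G|)\bigr)-1.
\]
\end{theorem}

The proof in \cite{DD1} applies Latyshev's theorem and a lemma of Cziszter and Domokos \cite{CD} to the subalgebras generated by single orbits,
and deduces that a certain factor algebra is nil.
It then uses the Nagata-Higman theorem twice: to make this factor algebra nilpotent, and, in a refined form, to turn \eqref{eq:identity} into a multilinear identity.
Finally, suitably regrouped products are substituted into that identity.
We know of no other proof in this generality.
For varieties satisfying $[x_1,\ldots,x_{p+1}]=0$ the same authors \cite{DD2} later obtained the bound $p\beta(G)$ by means of enveloping algebras.
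For abelian groups they have a separate argument \cite[Lemma 2.10 and Theorem 3.4]{DD1},
which applies the pigeonhole principle to the characters of the initial segments of a word and gives a bound quadratic in $|G|$.
This suggests the following.

\begin{question}\label{question}
Can the pigeonhole argument be carried out for an arbitrary finite group?
\end{question}

We show that it can, once counting is replaced by the Cauchy-Schwarz inequality.
The outcome is Lemma~\ref{lemma:pigeonhole}: a product of $m|G|$ factors is a linear combination of products containing $m$ adjacent invariants.
Together with \eqref{eq:identity} it gives at once
\[
\beta(G,\mathfrak R)<\nu(n(\mathfrak R))\,|G|.
\]
In particular, the finiteness of $\beta(G,\mathfrak R)$ requires neither commutator ideals nor commutative invariant theory.

Lemma~\ref{lemma:pigeonhole} is a sharp form, in characteristic 0, of a theorem of Bergman and Isaacs \cite{BI}.
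For a general group their exponent has the form $h^m$, with $h$ much larger than $|G|$;
for solvable groups and $m=1$ the optimal exponent $|G|$ is classical.
The case $m=1$ for arbitrary groups is the subject of work of Grzeszczuk \cite{Gr} and of Bagi\'nski and Grzeszczuk \cite{BG},
who approach it through the spectra of Cayley graphs on direct powers of $G$.
The space and the averaging operators in our proof are those underlying their graphs, and we claim no priority for that case.
What we add is the orthogonality argument, which treats all $m$ together. No result of these papers is used.

Section~\ref{sec:aux} recalls the Nagata-Higman theorem and proves three lemmas, of which the first and the third are known.
In Section~\ref{sec:main} we prove the bound in Theorem~\ref{thm:main} and read off Theorem~\ref{thm:DD} from it.

\section{Auxiliaries}\label{sec:aux}

A product of subspaces of an algebra means the span of the products of their elements.
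If $R$ is graded, then $R_+$ is the sum of its components of positive degree.
When $G$ acts on $R$ by automorphisms, the Reynolds operator
\[
\rho(u)=\frac1{|G|}\sum_{g\in G}g(u)
\]
projects $R$ onto $R^G$ and commutes with left and right multiplication by invariants.

The existence of $\nu(n)$ is the following classical fact.

\begin{theorem}[Dubnov and Ivanov \cite{DI}, Nagata \cite{Na}, Higman \cite{H}]\label{thm:NH}
For every $n$ there is an $m$ such that $B^m=0$ for each nonunitary $K$-algebra $B$ satisfying $x^n=0$.
\end{theorem}

The algebra $tK[t]/(t^n)$ shows that $\nu(n)\geq n$.
The existence of $n(\mathfrak R)$ is the easy part of a theorem of L'vov \cite{Lv}.

\begin{lemma}\label{lemma:identity}
A weakly noetherian variety $\mathfrak R$ satisfies an identity \eqref{eq:identity}.
If $\mathfrak R$ contains a noncommutative algebra, then $n(\mathfrak R)\geq2$.
\end{lemma}

\begin{proof}
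By the chain condition in the relatively free algebra on $x,y,z$, some $yx^nz$ with $n\geq1$ lies in the ideal generated by the $yx^kz$ with $k<n$.
This algebra is multigraded, since $K$ is infinite.
Hence $yx^nz$ is a linear combination of the monomials $x^iyx^kzx^j$ with $i+j=n-k>0$, and each of these begins or ends with $x$.

If \eqref{eq:identity} holds with $n=1$, substitute $(x,1,y)$ and $(x,y,1)$ for $(x,y,z)$.
Both $xy$ and $yx$ turn out to equal $\alpha_1xy+\alpha_2yx$, where $\alpha_i$ is the sum of the coefficients of $h_i$.
So $\mathfrak R$ satisfies $xy=yx$.
\end{proof}

To motivate the next lemma, let an abelian group $G$ act diagonally on the letters of a word of length $m|G|$.
The word has $m|G|+1$ initial segments, so $m+1$ of them have the same character, and their ends cut out $m$ adjacent invariant subwords.
In the proof below, orthogonal vectors take the place of distinct characters.

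\begin{lemma}\label{lemma:pigeonhole}
Let $G$ act by automorphisms on a unitary algebra $R$, and let $I$ be a $G$-stable ideal. Then for all $m\geq1$
\[
I^{m|G|}\subseteq R\,(I^G)^mR.
\]
\end{lemma}

\begin{proof}
Put $N=m|G|$ and fix $u_1,\ldots,u_N\in I$.
Let $H$ be the inner product space over $\mathbb Q$ with orthonormal basis $G^N$.
We shall show that $R(I^G)^mR$ contains the image of the $\mathbb Q$-linear map
\[
\pi:H\to R,\qquad \pi(s_1,\ldots,s_N)=s_1(u_1)\cdots s_N(u_N).
\]
For $g\in G$ and $0\leq j\leq N$, let $g_j$ be the isometry of $H$ which multiplies the first $j$ entries of each basis element by $g$ from the left.
For $i<j$ the operator
\[
P_{ij}=\frac1{|G|}\sum_{g\in G}g_j^{-1}g_i
\]
averages over $G$ acting on the entries $i+1,\ldots,j$. Define subspaces of $H$ by
\[
U_{j,0}=H,\qquad U_{j,r+1}=\sum_{0\leq i<j}P_{ij}U_{i,r}\qquad(0\leq j\leq N,\ r\geq0),
\]
an empty sum being zero. Induction on $r$ gives $U_{j,r+1}\subseteq U_{j,r}$.

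The space $U_{j,m}$ is spanned by the vectors $P_{i_{m-1}i_m}\cdots P_{i_0i_1}s$ with $s\in G^N$ and $i_0<\cdots<i_m=j$.
Cut the product $\pi(s)$ after $i_0,\ldots,i_m$ factors, so that $\pi(s)=w'w_1\cdots w_mw''$.
Then $\pi$ sends such a vector to $w'\rho(w_1)\cdots\rho(w_m)w''\in R(I^G)^mR$.
It is therefore enough to show that $U_{0,m},\ldots,U_{N,m}$ span $H$.

Let $v$ be orthogonal to all of them. For each $j$ there is an orthogonal decomposition
\[
v=\sum_{r=0}^{m-1}v_{j,r},\qquad v_{j,r}\in U_{j,r}\cap U_{j,r+1}^{\perp}.
\]
If $i<j$, then $P_{ij}v_{i,r}\in U_{j,r+1}$, whence
\[
\sum_{g\in G}\langle g_iv_{i,r},\,g_jv_{j,r}\rangle=|G|\,\langle P_{ij}v_{i,r},\,v_{j,r}\rangle=0.
\]
Consequently, for each $r$,
\[
\Big\|\sum_{j=0}^Nv_{j,r}\Big\|^2\leq\sum_{g\in G}\Big\|\sum_{j=0}^Ng_jv_{j,r}\Big\|^2=|G|\sum_{j=0}^N\|v_{j,r}\|^2,
\]
where the inequality holds because the left side is the summand with $g=1$.
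By the Cauchy-Schwarz inequality,
\[
(N+1)^2\|v\|^2=\Big\|\sum_{r=0}^{m-1}\sum_{j=0}^Nv_{j,r}\Big\|^2
\leq m\sum_{r=0}^{m-1}\Big\|\sum_{j=0}^Nv_{j,r}\Big\|^2\leq m|G|(N+1)\|v\|^2.
\]
As $m|G|=N$, this forces $v=0$.
\end{proof}

The last lemma serves only to bring $\beta(G)$ into the estimate.
It is due to Cziszter and Domokos \cite[Lemma 3.1]{CD}; we give their argument, written for the regular module.

\begin{lemma}\label{lemma:commutative}
For every $G$-module $V$ we have $K[V]_+^{\beta(G)}\subseteq K[V]\,K[V]_+^G$.
\end{lemma}

\begin{proof}
Let $f\in K[V]$ be homogeneous of degree $\beta(G)$, and let $\{t_g\mid g\in G\}$ be the standard basis of the regular module $W$.
The invariant $\sum_gg(f)t_g\in K[V\oplus W]$ has degree $\beta(G)+1$, so it is a sum of products of two bihomogeneous invariants of positive degree.
It is linear in the $t_g$, so we may keep only the products in which one of the factors lies in $K[V]^G_+$.
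Now compare the coefficients of $t_1$.
\end{proof}

\section{The main results}\label{sec:main}

From now on $\mathfrak R$ is a weakly noetherian variety which properly contains the variety of commutative algebras. We abbreviate
\[
n=n(\mathfrak R),\qquad \nu=\nu(n),\qquad \beta=\beta(G),\qquad \ell=\ell(\mathfrak R,|G|).
\]
By Lemma~\ref{lemma:identity} we have $\nu\geq n\geq2$.

\begin{theorem}\label{thm:main}
Every finite group $G$ satisfies
\[
\beta(G,\mathfrak R)\leq\nu(n(\mathfrak R))\cdot\min\{|G|,\ \beta(G)\ell(\mathfrak R,|G|)\}-1.
\]
\end{theorem}

\begin{proof}
For a $G$-module $V$ put $F=F(\mathfrak R,V)$, $A=F_+^G$ and $J=FA^{\nu}F$.
Apply Theorem~\ref{thm:NH} to $A$ modulo the ideal generated by its $n$-th powers.
It shows that $J$ lies in the span of the elements $ya^nz$ with $a\in A$ and $y,z\in F$.
Since $n\geq2$, every monomial of $h_1$ and $h_2$ in \eqref{eq:identity} involves $x$. Thus $h_i(a,y,z)\in F_+$ and
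\[
\rho(ya^nz)=a\,\rho(h_1(a,y,z))+\rho(h_2(a,y,z))\,a\in A^2.
\]
So all invariants in $J$ belong to $A^2$. It follows that $F^G$ is generated in degrees less than $N$ whenever $F_+^N\subseteq J$.
By Lemma~\ref{lemma:pigeonhole} this inclusion holds for $N=\nu|G|$, and hence $\beta(G,\mathfrak R)\leq\nu|G|-1$.

It remains to prove that $F_+^{\nu\beta\ell}\subseteq J$ when $\beta\ell<|G|$.
In this case $G$ is nontrivial, so $\beta\geq2$ (if $\beta=1$, then Lemma~\ref{lemma:commutative} in degree 1 says that all $G$-modules are trivial).
Therefore $2\ell<|G|$, and the relatively free algebra of rank $|G|$ has distinct free generators $x_1,\ldots,x_{2\ell}$.
By the definition of $\ell$ they satisfy
\[
[x_1,x_2]\cdots[x_{2\ell-1},x_{2\ell}]=0,
\]
so this is an identity of $\mathfrak R$.
The rule $[u,v]w=[u,vw]-v[u,w]$ gives $[F,F]F\subseteq F[F,F]$.
Hence the commutator ideal $C$ of $F$ satisfies $C^{\ell}\subseteq F[F,F]^{\ell}=0$, whatever the dimension of $V$ is.
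The natural map $F\to F/C=K[V]$ commutes with $\rho$, so it sends $A$ onto $K[V]_+^G$.
Raising the inclusion of Lemma~\ref{lemma:commutative} to the power $\nu$, we get $F_+^{\nu\beta}\subseteq J+C$, and finally
\[
F_+^{\nu\beta\ell}\subseteq(J+C)^{\ell}\subseteq J+C^{\ell}=J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DD}]
Since $\nu(n)\geq2$, and $\nu(k)\geq k$ for all $k$, Theorem~\ref{thm:main} gives
\[
\beta(G,\mathfrak R)+1\leq\nu(n)\cdot\beta\ell\leq(\nu(n)-1)\cdot2\beta\ell\leq(\nu(n)-1)\cdot\nu(2\beta\ell).\qedhere
\]
\end{proof}

In the same way $\nu|G|\leq(\nu-1)|G|(|G|+1)$, so the bound proved for abelian groups in \cite[Theorem 3.4]{DD1} holds for all finite groups.
Linear growth in $|G|$ cannot be improved in general: $F^G$ maps onto $K[V]^G$, whence $\beta(G,\mathfrak R)\geq\beta(G)$, and $\beta(G)=|G|$ for cyclic groups.

\end{document}
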